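\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ho}{\mathrm{Hom}}
\newcommand{\Hg}{\mathrm{Hom}^{\mathrm{gen}}}
\newcommand{\Jg}{J^{\mathrm{gen}}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\fs}{\mathfrak{s}}

\title[All components of spaces of commuting elements]{On all components of spaces of commuting elements in Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cohen and Stafa described the identity component of $Comm(G)$, the space of all commuting words in a compact Lie group $G$, after inverting the order of the Weyl group $W$. This paper extends their theorem to the whole of $Comm(G)$ and to all of its nilpotent analogues, without inverting any further primes. For connected $G$, the cohomology over $\Z[1/|W|]$ of every component of $Comm(G)$ and of $\Ho(\Z^n,G)$ is shown to be free, and its ring structure and Hilbert--Poincar\'e series are determined. Freeness fails at the next stage of the descending central series: the space of homomorphisms from the Heisenberg group to $SO(42)$ has $101$-torsion.
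\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a compact connected Lie group with maximal torus $T$ and Weyl group $W$. The commuting tuples of all lengths in $G$ form a subspace $Comm(G)$ of the James construction $J(G)$. The main theorem of F.~Cohen and M.~Stafa \cite[\S 6]{CS} is that conjugation gives a map
$$G\times_{NT}J(T)\to Comm(G)_1$$
onto the identity component which becomes a homology equivalence once $|W|$ is inverted.

In general this accounts for one component out of infinitely many, even for simply connected groups such as $G_2$ and $Spin(7)$. The aim here is to treat all of the components. The maximal torus is replaced by a family of closed subgroups $A$, usually disconnected, and the James constructions on these subgroups give a model for the entire space. The same model works for nilpotent tuples of any class.

A new difficulty appears in homology. The flag manifold $G/T$ is replaced by $G/S$ for a smaller torus $S$, and such a space can have torsion at primes not dividing $|W|$. It is proved below that this never happens for commuting tuples, and that it does happen for tuples of nilpotence class two.

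\section{Summary of results}\label{sec:summary}

Throughout, $G$ is a compact Lie group and $H^\circ$ is the identity component of a group $H$. Centralizers and normalizers in $G$ are written $Z(H)$ and $NH$. Let $T$ be a maximal torus, $W$ the Weyl group of $G^\circ$, and
$$R=\Z[1/|W|].$$
Let $F_n$ be the free group of rank $n$, with descending central series $\Gamma^q$. Following \cite{CS}, let $X(q,G)\subset J(G)$ be the union of the images of the spaces $\Ho(F_n/\Gamma^q,G)$. Thus $X(2,G)=Comm(G)$.

Much is known about identity components. T.~Baird \cite{Baird} computed the cohomology of $\Ho(\Z^n,G)_1$ away from $|W|$. V.~Reiner \cite[Appendix]{CS} and Ramras--Stafa \cite{RS} gave the Hilbert--Poincar\'e series of $Comm(G)_1$ and $\Ho(\Z^n,G)_1$. Bergeron--Silberman \cite{BS} showed that passing to nilpotent tuples does not enlarge the identity component. Recently Gritschacher--Hone \cite[Theorem 1.2]{GH} proved a conjecture of Kishimoto--Takeda \cite{KT}: for $n\geq2$, the space $\Ho(\Z^n,G)_1$ has $p$-torsion exactly when $p$ divides $|W|$.

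The topology of the other components has been worked out for particular groups, including $SO(3)$ \cite{TS}, central products of $SU(p)$ \cite{ACG}, almost commuting unitary matrices \cite{AC}, and nilpotent tuples in $SU(2)$ \cite{AV}. Their quotients by conjugation were studied by Borel--Friedman--Morgan \cite{BFM} and Kac--Smilga \cite{KS}. The idea of organizing tuples by a maximal torus of their centralizer is taken from that work.

\begin{defn}
A closed nilpotent subgroup $A\subset G$ is \emph{saturated} if $Z(A)^\circ=A^\circ$. In that case $S=A^\circ$ is a torus which is central in $A$. Let $N_A\subset NA$ be the subgroup acting trivially on $\pi_0A$, and let $W_A$ be its image in $\mathrm{Aut}(S)$.
\end{defn}

The connected saturated subgroups are the maximal tori. The abelian ones are the $(*)$-subgroups of J.~Yu \cite{Yu}, who classified them in groups of adjoint type. That classification is not needed here.

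\begin{defn}
Let $\Jg(A)\subset J(A)$ consist of the words whose letters generate $\pi_0A$. For a finitely generated nilpotent group $\pi$, let $\Hg(\pi,A)$ consist of the homomorphisms $\pi\to A$ which map onto $\pi_0A$. Conjugation defines maps
\begin{align*}
\Theta&:\bigsqcup_{A}G\times_{NA}\Jg(A)\to X(q,G),\\
\Theta_\pi&:\bigsqcup_{A}G\times_{NA}\Hg(\pi,A)\to\Ho(\pi,G).
\end{align*}
Here $A$ runs over representatives of the conjugacy classes of saturated subgroups. In the first line only those of nilpotence class less than $q$ are taken.
\end{defn}

\begin{thm}\label{thm:main}
Let $G$ be a compact Lie group, $q\geq2$, and $\pi$ a finitely generated nilpotent group. Then $\Theta$ and $\Theta_\pi$ are surjective, and each of their homotopy fibres has the $R$-homology of a point. In particular, they induce bijections on path components and isomorphisms on homology with coefficients in $R$.
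\end{thm}

The summand $A=T$ recovers the theorems of Cohen--Stafa and Baird. The path components of $\Jg(A)$ are the products
\begin{equation}\label{eq:Y}
Y=J(S)\times c_1\times J(S)\times\cdots\times c_k\times J(S),
\end{equation}
where $c_1,\dots,c_k$ are non-identity components of $A$ which generate $\pi_0A$. So the path components of $X(q,G)$ correspond to the conjugacy classes of the data $(A;c_1,\dots,c_k)$. Those of $\Ho(F_n/\Gamma^q,G)$ arise in the same way from the products $Y=c_1\times\cdots\times c_n$, where now $c_i=S$ is allowed. A component arising from $A$ is said to have \emph{type} $A$.

\begin{thm}\label{thm:invariants}
Let $G$ be connected. Let $Y$ be a path component of $\Jg(A)$ or of $\Hg(\pi,A)$, and let $C$ be the corresponding component of $X(q,G)$ or of $\Ho(\pi,G)$. Let $N_Y$ be the stabilizer of $Y$ in $NA$, with image $W_Y$ in $\mathrm{Aut}(S)$. Then there is an isomorphism of rings
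$$H^*(C;R)\cong\big(H^*(G/S;R)\otimes_RH^*(Y;R)\big)^{W_Y}.$$
For $X(q,G)$ and for $\pi=F_n/\Gamma^q$, one has $N_Y=N_A$ and $W_Y=W_A$.
\end{thm}

For connected $G$ of rank $r$, write
$$H^*(BG;R)=H^*(BT;R)^W=R[f_1,\dots,f_r],$$
where $f_i$ has polynomial degree $d_i$ and cohomological degree $2d_i$; see \cite{Dem}.

\begin{thm}\label{thm:GS}
Let $G$ be connected, let $A$ be an abelian saturated subgroup, and let $s=\dim S$. Then $W_A=NS/Z(S)$, and this group is generated by reflections. For a suitable choice of the $f_i$ there is a set $I\subset\{1,\dots,r\}$ with $s$ elements and a $W_A$-equivariant ring isomorphism
$$H^*(G/S;R)\cong H^*(BS;R)/(f_i|_S: i\in I)\otimes_R\Lambda(z_j:j\notin I).$$
The class $z_j$ is invariant of degree $2d_j-1$, the $f_i|_S$ with $i\in I$ form a regular sequence, and both sides are free $R$-modules.

The set $I$ is found one simple factor at a time. If $G$ is simple and $S\neq T$, the degrees $d_i$ with $i\in I$ are
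\begin{enumerate}
\item $2,3,\dots,s+1$ for root systems of type $A_r$;
\item $2,4,\dots,2s$ for types $B_r$, $C_r$, $D_r$;
\item for the exceptional types, none if $s=0$, the degree $2$ if $s=1$, and those listed in Table \ref{table} if $s\geq2$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:series}
Let $G$ be connected. The homology of $Comm(G)$ with coefficients in $R$ is free, and so is that of $\Ho(\pi,G)$ for every finitely generated abelian group $\pi$. For an abelian saturated subgroup $A$, put
$$D_A(t)=\frac{1}{|W_A|}\prod_{i\in I}(1-t^{2d_i})\prod_{j\notin I}(1+t^{2d_j-1}),$$
and take determinants on the Lie algebra $\fs$ of $S$.
\begin{enumerate}
\item The component $C$ of $Comm(G)$ given by $(A;c_1,\dots,c_k)$ has
$$\Hilb(C,t)=D_A(t)\sum_{w\in W_A}\frac{\det(1+tw)^k}{\det(1-t^2w)\,\big(2-\det(1+tw)\big)^{k+1}}.$$
\item Every component $C$ of $\Ho(\Z^n,G)$ of type $A$ has
$$\Hilb(C,t)=D_A(t)\sum_{w\in W_A}\frac{\det(1+tw)^n}{\det(1-t^2w)}.$$
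The sum of its Betti numbers is $2^{\,r-s+ns}\prod_{i\in I}d_i\,/\,|W_A|$.
\end{enumerate}
\end{thm}

For $A=T$ these are the formulas of Reiner and of Ramras--Stafa. Combining the freeness statement with \cite{GH} gives the torsion primes of the entire spaces.

\begin{cor}\label{cor:torsion}
Let $G$ be connected and $n\geq2$. The integral homology of $Comm(G)$, and that of $\Ho(\Z^n,G)$, has $p$-torsion if and only if $p$ divides $|W|$.
\end{cor}

Since Theorems \ref{thm:main} and \ref{thm:invariants} hold for all $q$, one might expect the same of this corollary. That is false.

\begin{thm}\label{thm:101}
Let $G=SO(42)$, so that $|W|=2^{20}\cdot21!$. Then the integral homology of $\Ho(F_2/\Gamma^3,G)$, and that of $X(q,G)$ for every $q\geq3$, has $101$-torsion.
\end{thm}

The torsion at primes dividing $|W|$ is not computed in this paper. Section \ref{sec:examples} determines which primes occur in each individual component for $G=SO(m)$. The corresponding question for general $G$ is left open.

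\section{Saturated subgroups}

Let $\pi$ be a finitely generated nilpotent group. For $\rho\in\Ho(\pi,G)$, write $Z(\rho)$ for the centralizer of its image.

\begin{lemma}\label{lem:tori}
The assignment $S\mapsto\rho(\pi)S$ is a bijection from the maximal tori of $Z(\rho)$ to the saturated subgroups $A$ with $\rho\in\Hg(\pi,A)$. Its inverse is $A\mapsto A^\circ$.
\end{lemma}

\begin{proof}
The closure $H$ of $\rho(\pi)$ is compact and nilpotent. It acts on its Lie algebra by maps which are both orthogonal and unipotent, so $H^\circ$ is central in $H$. If $S$ is a maximal torus of $Z(\rho)$, then $H^\circ S$ is a torus in $Z(\rho)$, so $H^\circ\subset S$. Therefore $A=\rho(\pi)S=HS$ is closed and nilpotent, with $A^\circ=S$. The group $Z(A)$ is the centralizer of $S$ in $Z(\rho)$, so $Z(A)^\circ=S$.

Conversely, if $A$ is saturated and $\rho\in\Hg(\pi,A)$, then $A=\rho(\pi)A^\circ$. The torus $A^\circ$ lies in $Z(\rho)$, and its centralizer there is $Z(A)$. Hence it is maximal.
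\end{proof}

So $\rho$ determines $A$ up to conjugacy. Call this conjugacy class the \emph{type} of $\rho$. The next lemma is close to results of \cite[\S2]{BFM} and \cite{BS}. Its proof combines a standard deformation argument with a device from the classical proofs of Jordan's theorem.

\begin{lemma}\label{lem:local}
The type is locally constant on $\Ho(\pi,G)$. Hence only finitely many types occur.
\end{lemma}

\begin{proof}
Fix $\rho$, put $K=Z(\rho)^\circ$, and split the Lie algebra orthogonally as $\mathfrak g=\mathfrak k\oplus\mathfrak m$. The $\pi$-module $\mathfrak m$ has no nonzero fixed vectors.

First, $H^1(\pi;M)=0$ for every nontrivial irreducible orthogonal module $M$. If an element $z$ of the centre $\zeta$ of $\pi$ acts nontrivially on $M$, then $z-1$ is invertible on $M$ and zero on cohomology. Otherwise use the exact sequence
$$0\to H^1(\pi/\zeta;M)\to H^1(\pi;M)\to\Ho(\zeta,M^\pi)=0$$
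and induction on the nilpotence class. Thus $H^1(\pi;\mathfrak m)=0$.

Choose a finite presentation of $\pi$ with generators $\gamma_1,\dots,\gamma_n$. Identify a cocycle with its values on the generators, and let $B\subset\mathfrak m^n$ be the space of coboundaries. This is the tangent space to the orbit of $\rho$. So every $\rho'$ near $\rho$ is conjugate to a homomorphism
$$\gamma_j\mapsto\exp(u_j+v_j)\rho(\gamma_j),$$
with $u\in\mathfrak k^n$ and $v\in\mathfrak m^n\cap B^\perp$ both small.

For arbitrary small $(u,v)$ of this kind, evaluate the relators on these elements, take logarithms, and let $\Phi(u,v)$ be the list of $\mathfrak m$-components. Since $K$ commutes with $\rho(\pi)$, one has $\Phi(u,0)=0$. The derivative of $\Phi$ in $v$ at the origin is the cocycle condition, which is injective on $\mathfrak m^n\cap B^\perp$ because $H^1(\pi;\mathfrak m)=0$. Hence $|\Phi(u,v)|\geq c|v|$ near the origin for some $c>0$, and $v=0$ for a homomorphism. So $\rho'$ is conjugate to $\chi\rho$, where $\chi:\pi\to K$ is a homomorphism sending the generators close to $1$.

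Embed $K$ in a unitary group. It may be assumed that each $h=\chi(\gamma_j)$ satisfies $\|h-1\|<1/2$. Let $y$ lie in the second centre of $\chi(\pi)$. Then $hyh^{-1}$ commutes with $y$. If $P$ is a spectral projection of $y$, the orthogonal projections $P$ and $hPh^{-1}$ commute and are at distance less than $1$, so they are equal. Thus $y$ is central, and the nilpotent group $\chi(\pi)$ is abelian.

The logarithms $u_j$ therefore commute, and $\chi(\pi)$ lies in a maximal torus $S$ of $K$. Both $\rho$ and $\chi\rho$ belong to $\Hg(\pi,\rho(\pi)S)$, so they have the same type. The last assertion follows from compactness of $\Ho(\pi,G)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

By Lemma \ref{lem:tori}, the rule $[g,\rho']\mapsto gA^\circ g^{-1}$ is a bijection from $\Theta_\pi^{-1}(\rho)$ to the set of maximal tori of $K=Z(\rho)^\circ$. In particular $\Theta_\pi$ is surjective. The group $K$ acts continuously and transitively on this fibre, so
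\begin{equation}\label{eq:fibre}
\Theta_\pi^{-1}(\rho)\cong K/N_K(S).
\end{equation}
A reduced word of length $n$ in $X(q,G)$ is a homomorphism $F_n/\Gamma^q\to G$, and the associated saturated subgroups have class less than $q$. So $\Theta$ is also surjective, with fibres of the same form.

The Weyl group $W(K)$ embeds in $N_{G^\circ}(S)/Z_{G^\circ}(S)$, which is a subquotient of $W$. Hence $|W(K)|$ is a unit in $R$. As in \cite{Baird}, it follows that \eqref{eq:fibre} is $R$-acyclic. Indeed its cohomology is $H^*(K/S;R)^{W(K)}$, which is free, concentrated in even degrees, and of Euler characteristic one.

Let $X_n\subset X(q,G)$ consist of the words of length at most $n$, and let $E_n=\Theta^{-1}(X_n)$. By Lemma \ref{lem:local}, only finitely many $A$ contribute to $E_n$, or to the source of $\Theta_\pi$. These spaces and their targets are quotients of compact semialgebraic sets by closed semialgebraic equivalence relations. Such quotients are again semialgebraic \cite{Brum}, so they are compact polyhedra.

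A map of compact polyhedra with $R$-acyclic fibres induces isomorphisms on cohomology with coefficients in any local system of $R$-modules on the target, by the Leray spectral sequence. Applying this to the systems $\Ho(\mathcal L,\Q/\Z)$ gives the same statement for homology with coefficients in $\mathcal L$. This applies to $\Theta_\pi$ and to each $E_n\to X_n$. It then holds for $\Theta$, because every compact set lies in a finite stage.

Constant coefficients give the bijection on path components. Over a component $C$, the coefficients $R[\pi_1C]$ show that the map remains an $R$-homology equivalence after pulling back to the universal cover of a CW approximation of $C$. The Serre spectral sequence over this simply connected base shows that the homotopy fibre is $R$-acyclic. \qed

\section{Proof of Theorem \ref{thm:invariants}}

From now on $G$ is connected. The point to check is that the component groups of the stabilizers contribute no new primes.

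\begin{lemma}\label{lem:primes}
Let $K$ be a compact connected Lie group and $H\subset K$ a subgroup with finite centralizer. Every prime dividing $|Z_K(H)|$ divides $|W(K)|$.
\end{lemma}

\begin{proof}
Suppose that $x\in Z_K(H)$ has prime order $p\nmid|W(K)|$. Choose a maximal torus $T_K$ containing $x$, and let $W_x$ be the stabilizer of $x$ in $W(K)$. The image $T'$ of the endomorphism $t\mapsto\prod_{w\in W_x}w(t)$ of $T_K$ is a torus fixed pointwise by $W_x$. It is nontrivial, as it contains $x^{|W_x|}$.

The reflections in the roots of $Z_K(x)^\circ$ lie in $W_x$, so these roots vanish on $T'$. Thus $Z_K(x)^\circ$ centralizes $T'$. The group $Z_K(x)$ is generated by $Z_K(x)^\circ$ and representatives of $W_x$, so it also centralizes $T'$. Since $H\subset Z_K(x)$, this contradicts the finiteness of $Z_K(H)$.
\end{proof}

Let $A$ be saturated and $L=Z(S)$, a connected group containing $A$. The fixed subspace of $A$ in $\mathfrak g$ is $\fs$, so $A/S$ has finite centralizer in $L/S$. This centralizer contains $(N_A\cap L)/S$, and the quotient $N_A/(N_A\cap L)=W_A$ is a subquotient of $W$. By Lemma \ref{lem:primes}, $N_A/S$ is finite and its order is a unit in $R$.

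A component $Y$ determines a generating sequence of $\pi_0A$, or a surjection $\pi\to\pi_0A$. Hence $S\subset N_Y\subset N_A$. For $X(q,G)$ and for $\pi=F_n/\Gamma^q$, the sequence in turn determines $Y$, so $N_Y=N_A$. Since $S$ acts trivially on $Y$, the space $G\times_{N_Y}Y$ is the quotient of $G/S\times Y$ by a free action of $N_Y/S$. The homology of $Y$ is free and of finite type. Theorem \ref{thm:main}, the transfer and the K\"unneth theorem give
$$H^*(C;R)\cong\big(H^*(G/S;R)\otimes_R H^*(Y;R)\big)^{N_Y/S}.$$

The subgroup $N_Y\cap L$ acts trivially on $H^*(G/S;R)$ because $L$ is connected. The space $Y$ is either a product \eqref{eq:Y} or a translate of the torus $\Ho(\pi,S)^\circ$. On each translate of a torus, $N_Y$ acts by affine maps whose linear parts are induced by $W_Y$. Translations are homotopic to the identity, so the action on $H^*(Y;R)$ factors through $W_Y$ as well. \qed

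\begin{rmk}\label{rmk:finer}
For $\rho\in Y$, the group $W(K)$ in \eqref{eq:fibre} embeds in $W_Y$. So the same proof gives Theorem \ref{thm:invariants} over any subring of $\Q$ in which $|N_Y/S|$ is invertible.
\end{rmk}

\section{Proof of Theorem \ref{thm:GS}}

Let $A$ be abelian and saturated. The connected centre of $L=Z(S)$ centralizes $A$, so it equals $S$. Choose $T\supset S$ and a set $\Delta$ of simple roots of $G$ containing a set $\Delta_L$ of simple roots of $L$. Then $\fs=\bigcap_{\alpha\in\Delta_L}\ker\alpha$.

Versions of the first part of the next lemma appear in \cite{BFM} for pairs and triples, and in the theory of gradings \cite{Eld,Yu}. Recall that the \emph{opposition involution} of a Dynkin diagram is $-w_0$, where $w_0$ is the longest element of its Weyl group.

\begin{lemma}\label{lem:refl}
\begin{enumerate}
\item The group $W_A$ equals $NS/L$. It is generated by the reflections in the kernels of the nonzero weights of $S$ on $\mathfrak g\otimes\mathbb C$.
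\item Each $\beta\in\Delta\setminus\Delta_L$ is fixed by the opposition involution of $\Delta_L\cup\{\beta\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\alpha$ be a nonzero weight. Since $A$ is abelian, the weight space contains an eigenvector for $A$, with character $\chi$ say. Put $A'=\ker\chi$ and $K=Z(A')^\circ$. Then $A=A'S$, so $S$ is a maximal torus of $K$, and $\alpha$ is a root of $K$. An element of $K$ representing the reflection in $\alpha$ centralizes $A'$, and so lies in $N_A$.

These reflections generate a group which is transitive on the chambers cut out in $\fs$ by the weights. An element of $NS$ preserving a chamber fixes a vector in it, and the centralizer of such a vector is $L$. This proves (1).

For (2), let $g\in NS$ induce the reflection in $\fs\cap\ker\beta$. The centralizer of this hyperplane is a connected group with simple roots $\Delta_L\cup\{\beta\}$, and it contains $g$. Its fundamental coweight $\omega$ at $\beta$ spans the orthogonal complement of the hyperplane in $\fs$. So $\omega$ and $-\omega$ are conjugate under its Weyl group, which means that $-w_0\omega=\omega$.
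\end{proof}

Write $R[\fs]=H^*(BS;R)$, graded by polynomial degree. The main step is the following.

\begin{prop}\label{prop:CI}
For suitable $f_1,\dots,f_r$, the ideal $\mathfrak a=(f_1|_S,\dots,f_r|_S)$ of $R[\fs]$ is generated by $s$ of these elements, whose degrees are those listed in Theorem \ref{thm:GS}.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:GS} from Proposition \ref{prop:CI}]
The case where $G$ is a torus is trivial, so assume that $2$ is invertible in $R$. A theorem of M.~Franz \cite[Theorem 1.3]{Franz}, refining work of Gugenheim--May, applies to any pair $K\subset G$ of compact connected Lie groups whose classifying spaces have polynomial cohomology over a principal ideal domain containing $1/2$. For $K=S$ it gives a ring isomorphism, natural in the pair,
\begin{equation}\label{eq:tor}
H^*(G/S;R)\cong\mathrm{Tor}_{H^*(BG;R)}(R,R[\fs]).
\end{equation}
Right translation of $G/S$ by the inverse of $g\in NS$ is homotopic to conjugation by $g$, so \eqref{eq:tor} is equivariant. The right side is the homology of the Koszul complex $R[\fs]\otimes\Lambda(\xi_1,\dots,\xi_r)$, with $d\xi_i=f_i|_S$ and $\xi_i$ invariant.

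Let $I$ index the generators in Proposition \ref{prop:CI}. For $j\notin I$, write $f_j|_S=\sum_{i\in I}b_{ji}f_i|_S$ with homogeneous $b_{ji}$. By averaging, the $b_{ji}$ may be taken $W_A$-invariant. Then $z_j=\xi_j-\sum_i b_{ji}\xi_i$ is an invariant cycle. The complex is the tensor product of $\Lambda(z_j:j\notin I)$ with the Koszul complex on the $f_i|_S$, $i\in I$.

The ring $R[\fs]/\mathfrak a$ is a quotient of the coinvariant algebra of $W$, so it is a finitely generated $R$-module. Hence the $s$ elements $f_i|_S$ form a system of parameters, and therefore a regular sequence, over $\Q$ and over every residue field of $R$. By universal coefficients, their Koszul homology over $R$ is free and concentrated in homological degree zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:CI}: reduction and classical types]
After tensoring with $R$, the cocharacter lattice of $T$ is the direct sum of its $W$-invariants and the coroot lattices of the simple factors. The cocharacter lattice of $S$ splits compatibly. Choose the $f_i$ factor by factor, and put the linear ones in $I$. It remains to treat one irreducible root system, with $\Delta_L\neq\emptyset$.

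In the classical types, use the usual coordinates. Over $R$, the $f_i$ may be taken to be power sums of the coordinates in type $A_r$ and power sums of their squares otherwise. In type $D_r$, the last power sum is replaced by the product of the coordinates. In that type, a diagram automorphism also allows one to assume that if $\Delta_L$ contains $\varepsilon_{r-1}+\varepsilon_r$, then it contains $\varepsilon_{r-1}-\varepsilon_r$.

A point of $\fs$ then consists of blocks of equal coordinates $x_1,x_2,\dots$, possibly followed by a block of zeros. Apply Lemma \ref{lem:refl}(2) to the simple root between the blocks of $x_i$ and $x_{i+1}$. It shows that all of the $x_i$ are repeated the same number $a$ of times, and $a$ is a unit in $R$. So each power sum restricts to $a$ times the corresponding power sum in the $x_i$.

In type $A_r$ there are $s+1$ blocks and $\sum x_i=0$. Newton's identities show that the degrees $2,\dots,s+1$ generate $\mathfrak a$. In the other types there are $s$ blocks, and the power sums of degrees $2,4,\dots,2s$ generate an ideal containing every symmetric function of positive degree in the $x_i^2$. In type $D_r$, the product of the coordinates restricts either to $0$ or to $(x_1\cdots x_s)^a$ with $a\geq2$, so it lies in this ideal too.
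\end{proof}

\section{The cases of $G_2$, $F_4$, $E_6$, $E_7$ and $E_8$}

This section completes the proof of Proposition \ref{prop:CI}. Put $B=R[\fs]^{W_A}$, and write $f_{(d)}\in B$ for the restriction of the basic invariant of degree $d$. These restrictions need not generate $B$, even rationally; see \cite{DR}.

The basic quadratic invariant is unimodular over $R$. By averaging, the fixed submodule of the Weyl group of $L$ is an orthogonal summand, so $f_{(2)}$ is unimodular too. If $s=1$, then $f_{(2)}$ is a unit times $x^2$ and generates $\mathfrak a$. The case $s=0$ is trivial. Assume from now on that $s\geq2$ and $\Delta_L\ne\emptyset$.

\begin{table}[ht]
\centering
\begin{tabular}{lllll}
\hline
$G$ & $\Delta_L$ & weights of $S$ & multiplicities & $d_i$, $i\in I$\\
\hline
$E_6$ & $D_4$ & $A_2$ & $8$ & $2,6$\\
$E_6$ & $2A_2$ & $G_2$ & $9,1$ & $2,6$\\
$E_7$ & $D_4+A_1$ & $BC_2$ & $16,8,1$ & $2,8$\\
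$E_8$ & $D_6$ & $BC_2$ & $32,12,1$ & $2,8$\\
$E_8$ & $E_6$ & $G_2$ & $27,1$ & $2,12$\\
$E_7$ & $D_4$ & $C_3$ & $8,1$ & $2,6,8$\\
$E_7$ & $3A_1=\{2,5,7\}$ & $F_4$ & $4,1$ & $2,6,8,12$\\
$E_8$ & $D_4$ & $F_4$ & $8,1$ & $2,8,12,18$\\
\hline
\end{tabular}
\medskip
\caption{Multiplicities are listed in order of increasing root length. Nodes are numbered as in \cite{Bour}.}\label{table}
\end{table}

\begin{lemma}
The pair $(G,\Delta_L)$ appears in Table \ref{table}.
\end{lemma}

\begin{proof}
Let $\widetilde G$ be the simply connected group of the simple factor in question. The subgroup $L'\subset\widetilde G$ generated by $\Delta_L$ is a product of simply connected simple groups $L_i$. Take the preimage in $\widetilde G$ of the image of $A$ in the adjoint group, and let $A'$ be its intersection with $L'$. Commutators in $A'$ are central in $\widetilde G$, and the projection of $A'$ to each $L_i$ has finite centralizer.

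Abelian subgroups of $SU(m)$ and $Sp(m)$ lie in maximal tori. So if $L_i$ is one of these groups, the projection of $A'$ is nonabelian. In that case some central element of $\widetilde G$ lies in $L'$ and has a nontrivial coordinate in $L_i$.

Note also that $\Delta_L$ is not of type $D_5$. Otherwise adding one node would give $E_6$, whose opposition involution moves that node.

The groups $G_2$, $F_4$ and $E_8$ have trivial centre. This leaves nothing for $G_2$ and $F_4$, and leaves $D_4$, $D_6$, $E_6$ for $E_8$. For $E_6$ and $E_7$, if no $L_i$ is a special unitary group, then $\Delta_L=D_4$. Suppose that some $L_i$ is special unitary.

Written in terms of simple coroots, the nontrivial central elements of $E_6$ involve exactly the nodes $1,3,5,6$. This forces $\Delta_L=2A_2$. The nontrivial central element of $E_7$ involves exactly $2,5,7$. So $\Delta_L$ contains these three nodes, and each special unitary factor contains at least one of them. The remaining nodes of $\Delta_L$ therefore form one of the sets
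$$\emptyset,\quad\{3,4\},\quad\{4\},\quad\{6\},\quad\{4,6\}.$$
The first two are in the table. The next two violate Lemma \ref{lem:refl}(2), since the opposition involution of $\{2,4,5,6,7\}$ exchanges $4$ and $6$. The last would give an irreducible subgroup of $SU(6)$ with commutators $\pm1$. This is impossible, since an irreducible linear group with commutators $\pm1$ has degree a power of $2$.
\end{proof}

The weights and multiplicities in the table are read from the lists of roots in \cite{Bour} by deleting the coefficients at $\Delta_L$. The weights generate $R[\fs]$ as an algebra.

For even $d$, let $P_d\in B$ be the restriction of the $W$-invariant $\sum_{\alpha>0}\alpha^d$. If $d$ is a degree of $W$, then
\begin{equation}\label{eq:cd}
P_d\equiv\kappa_df_{(d)}\pmod{f_{(e)},\ e<d}
\end{equation}
for a constant $\kappa_d\in R$, the coefficient of the basic invariant in $\sum_{\alpha>0}\alpha^d$. Thus whenever $P_d$ is not divisible by any prime of $R$ modulo the lower invariants, $\kappa_d$ is a unit. Below, $\omega$ is a primitive cube root of unity.

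\subsection*{Rank two}
Here $B/(f_{(2)})=R[u]$, where $u$ has degree $3$, $4$ or $6$ for $A_2$, $BC_2$ or $G_2$. For $A_2$ and $G_2$, take the complex point $v$ at which three short roots have the values $1,\omega,\omega^2$. The long roots of $G_2$ then have sixth power $-27$. For $BC_2$, take $v=(1,i)$. In each case $f_{(2)}(v)=0$, and $u(v)=\pm1$ for the usual generator $u$, namely the product of the shortest positive roots or its square.

In the first five rows of the table, the values are respectively
\begin{gather*}
P_6(v)=8\cdot3=24,\qquad P_6(v)=3(9-27)=-54,\\
P_8(v)=2(16+8\cdot16+256)=800,\qquad P_8(v)=2(32+12\cdot16+256)=960,\\
P_{12}(v)=3(27+729)=2268=2^2\cdot3^4\cdot7.
\end{gather*}
Each is a unit in $R$, and in each row $d$ is the least degree of $W$ divisible by $\deg u$. So $f_{(d)}$ is a unit times a power of $u$ in $R[u]$, and it divides the images of all the other basic invariants.

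\subsection*{Rank three}
Let $e_j$ denote the elementary symmetric functions of the $x_i^2$. For $C_3$ one has $B/(f_{(2)})=R[e_2,e_3]$. Evaluation at $(1,\omega,\omega^2)$ and $(1,i,0)$ gives $P_6=-432e_3$ and $P_8=800e_2^2$ in this ring. Hence $B/(f_{(2)},f_{(6)},f_{(8)})=R[e_2]/(e_2^2)$, which vanishes above degree $4$.

\subsection*{Rank four}
Here $R=\Z[1/210]$. The long roots of $F_4$ are $\pm x_i\pm x_j$, and the short roots are $\pm x_i$ and $\frac12(\pm x_1\pm x_2\pm x_3\pm x_4)$. Let $\lambda_d$ and $\mu_d$ be the sums of the $d$-th powers of the positive long and short roots. With $\tau_d=\sum x_i^d$, the binomial theorem gives
$$\lambda_d=(8-2^{d-1})\tau_d+\sum_{0<l<d,\ l\text{ even}}\binom dl\tau_l\tau_{d-l}.$$
Work modulo $e_1$, which is a unit multiple of $f_{(2)}$, and put
$$u_6=e_3,\qquad u_8=e_2^2+12e_4,\qquad u_{12}=e_2^3-36e_2e_4.$$
Newton's identities give
$$\lambda_6=-72u_6,\qquad\lambda_8=40u_8,\qquad\lambda_{12}=120u_{12}+2196u_6^2.$$
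So $e_1,\lambda_6,\lambda_8,\lambda_{12}$ have no nonzero common zero in any characteristic $p>7$. Their degrees are those of $W(F_4)$, so they generate $B$ by comparison of Hilbert series. Thus $B/(f_{(2)})=R[u_6,u_8,u_{12}]$.

The function $e_1$ vanishes at the points $(1,i,0,0)$, $(1,\omega,\omega^2,0)$ and $(1,1,i\sqrt2,0)$. There $(u_6,u_8,u_{12})$ takes the values $(0,1,-1)$, $(1,0,0)$ and $(-2,9,-27)$. Evaluation at the first two points gives
$$\mu_6=9u_6,\qquad\mu_8=\tfrac52u_8,\qquad\mu_{12}=9u_6^2-\tfrac{15}8u_{12}.$$

For $E_7$ one has $P_d=\lambda_d+4\mu_d$, so
$$P_6=-36u_6,\qquad P_8=50u_8,\qquad P_{12}=\tfrac{225}2u_{12}+2232u_6^2.$$
Therefore $f_{(2)},f_{(6)},f_{(8)},f_{(12)}$ generate the augmentation ideal of $B$.

For $E_8$ one has $P_d=\lambda_d+8\mu_d$, so
$$P_8=60u_8,\qquad P_{12}=21(5u_{12}+108u_6^2).$$
Hence $B/(f_{(2)},f_{(8)},f_{(12)})=R[u_6]$. In this quotient $f_{(14)}$ and $f_{(20)}$ vanish, while $f_{(24)}$ and $f_{(30)}$ are multiples of $u_6^3$. Write $f_{(18)}=c\,u_6^3$ there. It remains to show that $c$ is a unit.

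Modulo $e_1$, the invariant $P_{18}$ is a combination of $u_6^3$ and $u_6u_{12}$. Its value at the second point is $81-3\cdot27^3=-58968$. Since $\mathrm{Re}\,(1+i\sqrt2)^{18}=-1633$, its value at the third point is
$$20+2^{18}-10\cdot2^9-4\cdot1633+\tfrac{32}{512}(1633-1)=250614.$$
It follows that $P_{18}=-819\,u_6(72u_6^2+5u_{12})$. Passing to $R[u_6]$ and using \eqref{eq:cd} gives
$$\kappa_{18}\,c=819\cdot36=2^2\cdot3^4\cdot7\cdot13.$$

So it suffices to show that $13$ divides $\kappa_{18}$. Let $\delta$ be the derivation of $H^*(BT;\F_{13})$ with $\delta\ell=\ell^{13}$ for every linear form $\ell$. It commutes with $W$, and $\delta\sum\alpha^6=6\sum\alpha^{18}$. Since $E_8$ has no basic invariant of degree $4$ or $6$, the sum $\sum\alpha^6$ is a scalar multiple of the cube of the quadratic invariant. Hence $\sum\alpha^{18}$ is decomposable modulo $13$, as required. This finishes the proof of Proposition \ref{prop:CI}. \qed

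\section{Proof of Theorem \ref{thm:series} and Corollary \ref{cor:torsion}}

If $\pi$ is abelian or $q=2$, every type which occurs is abelian. By Theorems \ref{thm:invariants} and \ref{thm:GS}, the cohomology of each component is a direct summand of a free $R$-module. Its homology is of finite type by the transfer, so the homology is free as well.

Because the $f_i|_S$ with $i\in I$ are invariant and form a regular sequence, the graded trace of $w\in W_A$ on $H^*(G/S;\Q)$ is
$$\frac{|W_A|\,D_A(t)}{\det(1-t^2w)}.$$
Its graded trace on the cohomology of a component of $A$ is $\det(1+tw)$. By the Bott--Samelson theorem, its graded trace on $H^*(J(S);\Q)$ is $1/(2-\det(1+tw))$. Multiplying these traces and averaging over $W_A$, as in Reiner's appendix to \cite{CS}, gives both series. In the second series only $w=1$ contributes as $t\to1$, which gives the sum of the Betti numbers.

Freeness excludes torsion at primes not dividing $|W|$. If $p$ divides $|W|$ and $n\ge2$, then $\Ho(\Z^n,G)_1$ has $p$-torsion by \cite{GH}. By the stable splittings in \cite[\S\S2, 5]{CS}, the suspension of $\Ho(\Z^2,G)$ is a wedge of spaces each of which is a wedge summand of $\Sigma Comm(G)$. So $Comm(G)$ has $p$-torsion too. \qed

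\section{Proof of Theorem \ref{thm:101}}

In this section $G=SO(42)$ and $R=\Z[1/21!]$. For nonabelian $A$, the blocks of $\fs$ can have different sizes, and weighted power sums appear. Given positive integers $a_1,\dots,a_k$ with sum at most $21$, put
$$\sigma_j=\sum_ia_iy_i^j,\qquad Q(a_1,\dots,a_k)=R[y_1,\dots,y_k]/(\sigma_1,\dots,\sigma_k).$$

\begin{lemma}\label{lem:Q}
Let $Q=Q(a_1,\dots,a_k)$, graded by $\deg y_i=1$.
\begin{enumerate}
\item The elements $\sigma_j$ for $j\geq1$, $y_1\cdots y_k$, and $y_i\prod_{j\neq i}(y_i-y_j)$ vanish in $Q$.
\item $Q$ is $R$-free, and its part of degree $\binom k2$ has rank one.
\item Multiplication by $y_1\cdots y_{k-1}$ is an injection $Q(a_1,\dots,a_{k-1})=Q/(y_k)\to Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the identity
$$\Big(\sum_{j\geq1}\sigma_jt^{j-1}\Big)\prod_i(1-ty_i)=\sum_ia_iy_i\prod_{j\neq i}(1-ty_j).$$
The right side has degree less than $k$ in $t$, so it vanishes in $Q[t]$. Hence all $\sigma_j$ vanish. The coefficient of $t^{k-1}$ shows that $\sigma_k\equiv\pm(\sum a_i)y_1\cdots y_k$ modulo $\sigma_1,\dots,\sigma_{k-1}$. Reversing the coefficients gives $\sum_ia_iy_i\prod_{j\neq i}(t-y_j)=0$, and setting $t=y_i$ completes (1).

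At a common zero of $\sigma_1,\dots,\sigma_k$ over a field of characteristic $0$ or greater than $21$, the rational function $\sum a_iy_i/(1-ty_i)$ vanishes. A nonzero coordinate would produce a pole, since all nonempty subsums of the $a_i$ are invertible. So the $\sigma_j$ form a regular sequence over each such field, which gives (2). Finally, $y_1\cdots y_k$ is then a non-zero-divisor modulo $\sigma_1,\dots,\sigma_{k-1}$, and (3) follows.
\end{proof}

\begin{lemma}\label{lem:101}
In $Q(11,4,3,2)$ one has $y_1^5y_2=\dfrac{101}{2\cdot7\cdot13\cdot17}\,y_1^3y_2^2y_3\neq0$.
\end{lemma}

\begin{proof}
Write $(a,b,c,d)=(11,4,3,2)$ and
$$M_j=y_1^{5-j}y_2^{1+j},\qquad U_j=y_1^{4-j}y_2^{1+j}y_3,\qquad V_j=y_1^{4-j}y_2^{1+j}y_4.$$
In $Q(a,b,c)$, the relation $y_1y_2\sigma_1=0$ gives $ay_1^2y_2+by_1y_2^2=0$. The relations $y_1^2\sigma_1=0$ and $y_1(y_1-y_2)(y_1-y_3)=0$ give $(a+c)y_1^3=(c-b)y_1^2y_2$. By Lemma \ref{lem:Q}(3) and symmetry,
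\begin{equation}\label{eq:a}
\begin{aligned}
bU_2&=-aU_1,&(a+c)U_0&=(c-b)U_1,\\
bV_2&=-aV_1,&(a+d)V_0&=(d-b)V_1.
\end{aligned}
\end{equation}
In $Q(a,b,c,d)$, multiples of $\sigma_1$ give
\begin{equation}\label{eq:b}
aM_j+bM_{j+1}+cU_j+dV_j=0\qquad(j=0,1,2).
\end{equation}
Multiply $y_1\prod_{j\neq1}(y_1-y_j)$ by $y_1y_2$ and by $y_2^2$, and multiply $y_2\prod_{j\neq2}(y_2-y_j)$ by $y_1^2$. Since $y_1y_2y_3y_4=0$, the results are
\begin{equation}\label{eq:c}
\begin{aligned}
M_0-M_1&=U_0-U_1+V_0-V_1,\\
M_1-M_2=M_2-M_3&=U_1-U_2+V_1-V_2.
\end{aligned}
\end{equation}

Subtract the cases $j=1,2$ of \eqref{eq:b}, and substitute \eqref{eq:c} and \eqref{eq:a}. This gives $(a+b+c)U_1+(a+b+d)V_1=0$, that is, $V_1=-\frac{18}{17}U_1$. The case $j=0$ gives
$$(a+b)M_0=(b-c)U_0-bU_1+(b-d)V_0-bV_1.$$
Therefore
$$15M_0=-\tfrac{57}{14}U_1-\tfrac{56}{13}V_1=\tfrac{1515}{3094}U_1,$$
which is the stated identity. Repeated use of Lemma \ref{lem:Q}(3) shows that $U_1\neq0$.
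\end{proof}

Now let $S$ be the centre of
$$L=U(11)\times U(4)\times U(3)\times U(2)\times U(1)\subset SO(42),$$
with coordinates $x_1,\dots,x_5$, and put $y_i=x_i^2$. The basic invariants of $G$ restrict to $\sigma_1,\dots,\sigma_{20}$ and the Euler class $e=x_1^{11}x_2^4x_3^3x_4^2x_5$. By \eqref{eq:tor} and Lemma \ref{lem:Q}(1), the module
$$R[x_1,\dots,x_5]/(\sigma_1,\dots,\sigma_5,e)$$
is a direct summand of $H^*(G/S;R)$. It is graded by the total degree and by the parities of the five exponents.

Consider the part of degree $22$ in which exactly the exponents of $x_3$ and $x_5$ are odd. The multiples of $e$ in this part are spanned by
$$x_1e=x_3x_5\cdot(y_1y_2y_3y_4)\cdot y_1^5y_2.$$
So this part is the quotient of the degree $10$ part of $Q(11,4,3,2,1)$, a free module of rank one, by the element $(y_1y_2y_3y_4)\,y_1^5y_2$. By Lemmas \ref{lem:Q}(3) and \ref{lem:101}, that element is nonzero and divisible by $101$. Thus $H^{44}(G/S;R)$ has $101$-torsion.

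In each factor $U(a)$ of $L$, take the diagonal matrix whose entries are the successive powers of $e^{2\pi i/a}$, and the cyclic permutation matrix. These two matrices have scalar commutator and act irreducibly. Let $g,h\in L$ be the resulting block diagonal elements. The group $A=\langle g,h\rangle S$ has class two, and $Z(A)=S=A^\circ$, so it is saturated.

The five blocks have different sizes, so $W_A\subset\{\pm1\}^5$. Therefore $H^*(G/S;R)$ is a direct sum of eigenspaces for $W_A$, one of which has $101$-torsion. Every character of $W_A$ occurs as a summand of $H^*(S;R)$. Hence it occurs in $H^*(Y;R)$, where $Y$ is $gS\times hS$ or the product \eqref{eq:Y} with $c_1=gS$ and $c_2=hS$. By Theorem \ref{thm:invariants}, the component of $(g,h)$ has $101$-torsion, both in $\Ho(F_2/\Gamma^3,G)$ and in $X(q,G)$ for $q\geq3$. \qed

\section{Examples given by $SO(m)$ and $E_8$}\label{sec:examples}

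\subsection*{The groups $SO(m)$}
For $\rho:\Z^n\to SO(m)$, let $\Omega$ be the set of characters $\Z^n\to\{\pm1\}$ which occur in $\rho$ with odd multiplicity. Their product is trivial, so $k=|\Omega|$ is not $2$. Write $m=2s+k$. Then $\rho$ is the sum of the characters in $\Omega$ and of $s$ plane rotation representations.

If $k\leq1$, then $\rho$ lies in the identity component. If $k\geq3$, then $S=SO(2)^s$, and $\Omega$ determines and is determined by the component $C_\Omega$ of $\rho$; compare \cite{Rojo}. In this case $W_A$ is the group of signed permutations of $s$ letters. The kernel of $N_A/S\to W_A$ is the group $D$ of diagonal matrices in $SO(k)$. Theorem \ref{thm:series} becomes
$$\Hilb(C_\Omega,t)=\Hilb\big(\Ho(\Z^n,SO(2s+1))_1,t\big)\prod_{j\notin I}(1+t^{2d_j-1}).$$

\begin{prop}
For $k\geq3$, the component $C_\Omega$ has $p$-torsion if and only if $p=2$ or $p\leq s$.
\end{prop}

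\begin{proof}
If $p$ is odd and $p>s$, then $p\nmid|N_A/S|$, so Remark \ref{rmk:finer} applies over $\Z_{(p)}$. The first $s$ Pontryagin classes restrict to the elementary symmetric functions of the $x_i^2$, and the other generators of $H^*(BSO(m);\Z_{(p)})$ restrict to zero. By \eqref{eq:tor} over $\Z_{(p)}$, the space $G/S$ has no $p$-torsion, and so neither has $C_\Omega$.

The converse follows the Smith theory argument of \cite{GH}. If $s=0$, then $C_\Omega=SO(k)/D$, whose first homology group is finite and maps onto $D$. If $s>0$, let a scalar of order $p^2$ in $U(s)$ act on $C_\Omega$ by conjugation. One component of the fixed set is
$$F=\Ho(\Z^n,U(s))\times SO(k)/D.$$
Its second factor has $2$-torsion. Since $k\geq3$ forces $n\geq2$, its first factor has $p$-torsion for $p\leq s$ by \cite{GH}. Both $F$ and $C_\Omega$ have total rational Betti number $2^{r-s+ns}$. Floyd's inequality now gives
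$$\dim H^*(C_\Omega;\F_p)\geq\dim H^*(F;\F_p)>\dim H^*(C_\Omega;\Q),$$
so $C_\Omega$ has $p$-torsion.
\end{proof}

This suggests asking whether, for $n\geq2$, a component of $\Ho(\Z^n,G)$ of type $A$ has $p$-torsion exactly when $p$ divides $|W_A|$ or $G$ has $p$-torsion. That statement is not proved here.

\subsection*{Commuting triples in $E_8$}
By \cite[Theorem 1.4.1]{BFM}, the space $\Ho(\Z^3,E_8)$ has twelve components. For $1\leq k\leq6$ there are $\varphi(k)$ components of ``order $k$'', and for these $s=8,4,2,1,0,0$ respectively. For order $3$, the roots vanishing on $S$ include a subsystem $3A_2$, so $\Delta_L=E_6$. Theorem \ref{thm:series} then gives the homology of the whole space over $\Z[1/210]$ from the following data.
$$
\begin{array}{ccclc}
\text{order}&\text{components}&W_A&d_i,\ i\in I&\text{rank of }H_*(C)\\
\hline
1&1&W(E_8)&\text{all}&2^{24}\\
2&1&W(F_4)&2,8,12,18&3\cdot2^{16}\\
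3&2&W(G_2)&2,12&2^{13}\\
4&2&\{\pm1\}&2&2^{10}\\
5,6&6&1&\text{none}&2^{8}
\end{array}
$$

\end{document}
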